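# Collision Fringes and Permanent Memory of Two Trapped Ultracold Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two atoms released from a tweezer into a weak harmonic trap collide repeatedly. Experiment and numerics at aspect ratio 10 have revealed fringes in the relative density, and the numerics indicate a lack of thermalization. We treat the zero-range model analytically in the limit of a strong quench. The fringes are obtained in closed form, with an error bound, for any aspect ratio and scattering length. For commensurate traps we find the infinite-time averaged density, which has a logarithmic peak at the origin. We then prove that no choice of the three trap frequencies leads to thermalization. This holds for any tweezer at unitarity, and for a spherical tweezer at any scattering length.

---

A harmonic trap acts on a matter wave as a lens acts on light. Whatever leaves the center is refocused half a period later. If the trap frequencies differ, the lens is astigmatic, and two atoms released together meet again in a sequence of partial collisions.

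Guan *et al.* [1] observed these collisions through fringes in the relative density. They reproduced the fringes numerically for aspect ratio 10, but found no rule for the peak spacings. Their calculated cycle-averaged densities were still nonthermal after $10^4$ cycles. This leaves open what happens at later times and in incommensurate traps, where the level degeneracies are absent.

Exact spectra are known for all harmonic traps [2], and interaction quenches have been solved in spherical ones [3]. Yurovsky and Olshanii conjectured that a well-localized perturbation generically fails to thermalize an integrable system [4]. They also gave an approximate formula for the remaining memory, assuming that neighboring levels have uncorrelated quantum numbers [5]. With many scatterers, numerics show an approach to thermalization [6]. The rigorous results known to us concern eigenfunctions, either of point scatterers on billiards and compact manifolds [7] or of oscillators without a scatterer [8].

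This work derives the fringe pattern and the long-time behavior of the quench itself. All proofs are given in the supplemental material.

We set $\hbar$, the reduced mass and one tweezer frequency to 1. After the quench the relative motion is governed by

$$H_0=\tfrac12p^2+V,\qquad V=\tfrac12(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2),$$

together with the condition $\psi\propto1/r-1/a$ at $r\to0$. We call this Hamiltonian $H$, and write $H_{\rm fs}$ for its free-space version with $V=0$. The scattering length $a\neq0$ is fixed and may be infinite. A strong quench means $\omega\equiv\omega_z\to0$, with the frequency ratios kept in a fixed compact range. In Ref. [1], $\omega\approx1/494$.

The initial state $\varphi$ is the interacting ground state of a harmonic tweezer whose axes are those of the trap. It enters the results through its weight $P_b$ in the free molecule and its outgoing momentum amplitude

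$$A(\mathbf k)=\int\Big(e^{-i\mathbf k\cdot\mathbf r}+f(k)\frac{e^{ikr}}r\Big)\varphi\,d^3r,\qquad f(k)=\frac{-1}{1/a+ik}.\tag1$$

We first consider an axial trap, $\omega_x=\omega_y=\eta\omega$, with any real $\eta$. Let $\tau=\omega t$. The transverse motion refocuses at $\tau_n=n\pi/\eta$. Let $\bar A(k)$ be the average of $A$ over the circle $k_z=0$, $|\mathbf k|=k$.

**Result 1.** *Fix $0<\tau<\pi$, different from all $\tau_n$, and fix $Z_0,\beta>0$. The relative density along $z$ is*

$$n_{\rm rel}(z,t)=\frac{\omega}{2\pi\sin\tau}\int\frac{d^2q}{(2\pi)^2}\Big|A\Big(\mathbf q,\frac{\omega z}{\sin\tau}\Big)\Big|^2+\sum_{0<\tau_n<\tau}\delta n_n(z,t),\tag2$$

*up to an error whose modulus has integral $O(\omega^{1-\beta})$ over $|\omega z|>Z_0$. The $n$th collision contributes*

$$\delta n_n=\sqrt{\frac{2\omega^3}{\pi\sin\tau\,\sin\tau_n\,\sin(\tau-\tau_n)}}\;{\rm Re}\big[\Gamma_n\,e^{i(\kappa_n\omega z^2+\pi/4)}\big],\tag3$$

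*where*

$$\kappa_n=\frac{\cot(\tau-\tau_n)-\cot\tau}{2},\qquad \Gamma_n=\int\frac{d^2q}{(2\pi)^2}A^*\Big(\mathbf q,\frac{\omega z}{\sin\tau}\Big)f(k_n)\bar A(k_n),$$

*and $k_n^2=q^2+(\omega z)^2/\sin^2(\tau-\tau_n)$.*

The fringes carry an integrated weight of order $\omega^{1/2}$, well above the error. Each collision records an in-line hologram [9] of the scattering amplitude, with the unscattered wave as reference. The local spacing $\pi/(\kappa_n\omega|z|)$ depends on position, time and collision number. This explains why no single spacing could be assigned in Ref. [1].

For a spherical tweezer at unitarity, $A=2i\pi^{3/4}e^{-k^2/2}/k$, so $\Gamma_n$ is positive imaginary. The crests then lie at

$$\kappa_n(z/a_{\rm ho})^2=5\pi/4+2\pi m,\qquad a_{\rm ho}=\omega^{-1/2}.$$

For the final trap of Ref. [1], the first crest of the $n=1$ family lies at $3.6\,a_{\rm ho}$ after 2.5 ms and at $4.6\,a_{\rm ho}$ after 3.5 ms. The side peaks reported at these times are near $4\,a_{\rm ho}$. The comparison is only indicative, because that tweezer was not spherical and $\omega$ was finite.

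What remains after infinitely many collisions? Let $A_s(k)$ be the average of $A$ over all directions, and let $Z=\omega z$.

**Result 2.** *Fix rational ratios $\omega_x:\omega_y:\omega_z$. As $\omega\to0$, the infinite-time averaged distribution of $Z$ converges weakly to*

$$\bar n(Z)=P_b\,\delta(Z)+\int_{|k_z|>|Z|}\frac{d^3k}{(2\pi)^3}\,\frac{|A_s|^2+|A-A_s|^2}{\pi\sqrt{k_z^2-Z^2}}.\tag4$$

The limit does not depend on the ratios. The collisions erase the interference between the $s$-wave and the other partial waves, and nothing else. An $s$-wave shell of momentum $k$ contributes the profile

$$\frac1{\pi k}\,{\rm arccosh}\frac{k}{|Z|},$$

which diverges logarithmically at $Z=0$. A microcanonical shell gives the bounded profile $(1-Z^2/k^2)^{3/2}$ instead, or $(1-Z^2/k^2)^{1/2}$ if $L_z$ is held fixed.

In an incommensurate trap the interaction mixes all states that are even in $x$, $y$ and $z$, and the question is harder. Let $P$ be the joint distribution of the three oscillator energies $\mathbf e=(e_x,e_y,e_z)$. We call a distribution *thermal* if it is uniform on every shell $e_x+e_y+e_z=E$, with arbitrary weights for the shells. This includes the classical limits of all canonical and microcanonical ensembles.

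We measure distances with test functions that are bounded by 1 and have Lipschitz constant at most 1. Level-to-level fluctuations and parity are therefore invisible.

**Result 3.** *There is a $c>0$, independent of time and of the frequency ratios, such that for all small $\omega$ the distance of $P$ from every thermal distribution is at least $c$. This holds*

*(a) for a spherical tweezer and any $a$, at every time and for every time average;*

*(b) for any tweezer and $a=\infty$, for the average over any time interval of length at least $1/\omega$.*

*In an axial trap the same holds for the pair $(e_x+e_y,e_z)$, with "thermal" meaning uniform on the segments of constant total energy.*

The last statement compares with equilibrium at fixed $L_z$, so angular momentum conservation is not the cause of the memory. Part (a) also holds for the unbound part of the state alone.

The cause is an exact inequality. Let $w_\alpha$ be the probability density at the origin of the oscillator level $\alpha$. For a set $I$ of levels, let $w(I)$ be the sum of the $w_\alpha$ and $Q(I)$ the total occupation. If two sets $I$ and $I'$ lie in an energy window of width $\ell$, then at all times

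$$\sqrt{Q(I)}\le\sqrt{\frac{w(I)}{w(I')}}\sqrt{Q(I')}+\frac{\Lambda\,\ell}{\sqrt{w(I')}}.\tag5$$

Here $\Lambda$ is fixed by the initial state, whose precise form is given below. Equilibrium requires equal occupations of nearby levels, whereas Eq. (5) ties the occupations to the couplings $w_\alpha$. Levels with little energy along one axis are very strongly coupled, and they keep their neighbors underpopulated relative to themselves.

In a harmonic trap these neighbors are reached by a fixed integer shift of the quantum numbers, in contrast to the assumption of Ref. [5]. The imbalance therefore survives coarse graining.

In summary, we have replaced the numerical findings of Ref. [1] by a fringe formula, an explicit stationary density, and a proof of nonthermalization for arbitrary trap frequencies. The results are asymptotic in the quench strength, and we have not evaluated $c$. Result 1 excludes the center of the cloud and times beyond half an axial period. The long-time problem remains open when the tweezer is anisotropic, $a$ is finite and the trap is incommensurate, all at once.

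---

# Supplemental material

## Zero-range model in a weak trap

Let $\alpha=(\alpha_x,\alpha_y,\alpha_z)$ label the eigenstates of $H_0$ with quantum numbers $2\alpha_i$. The remaining product states vanish at the origin. The axis energies are $e_i=\omega_i(2\alpha_i+\frac12)$, and their sum is $E_\alpha$. We choose the value $v_\alpha$ at the origin to be positive, so that

$$w_\alpha=v_\alpha^2=\prod_i\sqrt{\frac{\omega_i}\pi}\;4^{-\alpha_i}\binom{2\alpha_i}{\alpha_i}.$$

Each factor $4^{-\alpha_i}\binom{2\alpha_i}{\alpha_i}$ is at most $(1+\alpha_i)^{-1/2}$. By Stirling's formula, uniformly on compact sets with all $e_i>0$,

$$w_\alpha=\mathcal V\,W(\mathbf e_\alpha)\,[1+o(1)],\qquad\mathcal V=\prod_i2\omega_i,\qquad W=\prod_i\frac1{\pi\sqrt{2e_i}}.\tag{S1}$$

We use the standard solution of the model [2,10]. Define $M$ through

$$g_\zeta=(H_0-\zeta)^{-1}\delta=\frac1{2\pi r}-\frac1{2\pi a}+M(\zeta)+o(1)\qquad(r\to0).$$

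Then

$$(H-\zeta)^{-1}=(H_0-\zeta)^{-1}-\frac{|g_\zeta\rangle\langle g_{\zeta^*}|}{M(\zeta)}.\tag{S2}$$

The interacting eigenstates are $|\lambda\rangle=\sqrt{p_\lambda}\,g_\lambda$, where $M(\lambda)=0$ and $p_\lambda=\|g_\lambda\|^{-2}$. No $\lambda$ equals any $E_\alpha$, and

$$\langle\alpha|\lambda\rangle=\frac{v_\alpha\sqrt{p_\lambda}}{E_\alpha-\lambda},\qquad\langle\lambda|g_\zeta\rangle=\frac{\sqrt{p_\lambda}\,M(\zeta)}{\zeta-\lambda}.\tag{S3}$$

These states span the space $\mathcal B$ generated by the $g_\zeta$. On its orthogonal complement, $H=H_0$.

Fix $\zeta_0$ below the spectrum of $H_{\rm fs}$. Mehler's formula in imaginary time and dominated convergence show that $g_{\zeta_0}$ (in norm) and $M(\zeta_0)$ tend to their free-space values as $\omega\to0$. The axis Hamiltonians tend to $p_i^2/2$ in the strong resolvent sense. By Eq. (S2), $H$ tends to $H_{\rm fs}$ in the same sense. Bounded continuous functions of these operators thus converge strongly, which gives two facts.

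(F1) Let $G$ be continuous with compact support. The state

$$\sum_\alpha v_\alpha G(\mathbf e_\alpha)|\alpha\rangle=G(H_x,H_y,H_z)(H_0-\zeta_0)g_{\zeta_0}$$

converges to the state with Fourier transform $G(k_x^2/2,k_y^2/2,k_z^2/2)$. In particular, $w(\{E_\alpha\le R\})\to(2R)^{3/2}/6\pi^2$.

(F2) Let $F$ be continuous with compact support. By Eq. (S3),

$$JF\equiv\sum_\lambda F(\lambda)\sqrt{p_\lambda}\,|\lambda\rangle=\frac{(\zeta_0-H)F(H)\,g_{\zeta_0}}{M(\zeta_0)}.$$

This converges to the $s$-wave state with $\langle s_E|\cdot\rangle=F(E)$. Here

$$s_E=\frac{\cos kr-(ka)^{-1}\sin kr}{2\pi r},\qquad E=k^2/2,$$

are the $s$-wave eigenfunctions of $H_{\rm fs}$, with $k=i/a$ for the molecule. To identify the limit, note that Green's identity gives $\langle s_E|g_\zeta\rangle=M(\zeta)/(\zeta-E)$ in free space.

By (F2), every spherically symmetric state is within $o(1)$ of $\mathcal B$. Suppose in addition that

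$$\Lambda=\frac1{2\pi}\int|\varphi|\Big(\frac1r+\frac1{|a|}\Big)d^3r<\infty.$$

Then $|\langle s_E|\varphi\rangle|\le\Lambda$. Approximating this function and using a diagonal argument, we find $F_\omega$ with

$$|F_\omega|\le\Lambda,\qquad\|\varphi-JF_\omega\|\to0.\tag{S4}$$

By unitarity, this error stays the same at all times.

## Wave packet after a finite number of collisions

We prove Result 1. Write $U_0(t)=e^{-iH_0t}$, $t_n=\tau_n/\omega$ and $L=\omega^{-\beta}$. We may assume $\beta<1/4$. The symbol $O(\omega^\infty)$ means smaller than every power of $\omega$.

We first take a smooth amplitude $A$ with compact support in $\mathbf k\ne0$. The corresponding initial state is

$$\varphi_A=\int\frac{d^3k}{(2\pi)^3}A(\mathbf k)\Big(e^{i\mathbf k\cdot\mathbf r}+f^*\frac{e^{-ikr}}r\Big).$$

Let $u$ have Fourier transform $A$, and let $u_n$ have Fourier transform

$$\hat u_n=(-1)^n\Big(\frac{2\pi i\omega}{\sin\tau_n}\Big)^{1/2}f(k)\bar A(k).$$

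We claim that, in norm and uniformly in $a$,

$$\psi(t)=U_0(t)u+\sum_{0<t_n<t}U_0(t-t_n)u_n+O(\omega L).\tag{S5}$$

*Error control.* Suppose $\Phi(t)$ solves the Schrödinger equation for $r>0$ up to a source $j(t)$. Suppose also that it behaves as $C(t)(1/r-1/a)+m(t)$ at the origin. Subtracting $m(t)$ times a fixed smooth bump restores the boundary condition. By Duhamel's formula, the deviation of $\Phi$ from the exact evolution is then at most a constant times

$$\sup|m|+\int\big(|m|+|\dot m|+\|j\|\big)\,dt.\tag{S6}$$

*Value at the origin.* Mehler's formula gives

$$[U_0(t)u](0)=\frac{\eta\omega}{2\pi i\sin\eta\omega t}\Big(\frac{\omega}{2\pi i\sin\omega t}\Big)^{1/2}\int u\;e^{\frac{i\omega}2(\eta\rho^2\cot\eta\omega t+z^2\cot\omega t)}\,d^3r.$$

If $t$ is at least $L$ away from $0$ and from all $t_n$, the coefficients in the exponent are $O(1/L)$. All moments of $u$ vanish, because $A=0$ near $\mathbf k=0$. Taylor expansion therefore shows that the value is $O(\omega^\infty)$.

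Now let $t=t_n+s$ with $|s|\le L$. The transverse propagator at $t_n$ is $(-1)^n$ times the $n$th power of the transverse inversion. During the extra time $s$ the transverse motion is free up to $O(\omega^2L^3)$. The axial chirp is $O(\omega)$. Hence

$$[U_0(t_n+s)u](0)=y_n(s)+O(\omega^{3/2}L),$$

$$y_n(s)=\int\hat y_n(E)e^{-iEs}\,dE,\qquad\hat y_n=(-1)^n\Big(\frac\omega{2\pi i\sin\tau_n}\Big)^{1/2}\frac{\bar A(k)}{2\pi}.$$

Both estimates also hold for the time derivative, since $H_0u$ belongs to the same class as $u$.

*Construction of the solution.* For $0\le t\le L$ take $\Phi=e^{-iH_{\rm fs}t}\varphi_A$. Then $m=0$ and $\|j\|=\|V\Phi\|=O(\omega^2L^2)$. At $t=L$ the incoming spherical wave is $O(\omega^\infty)$ by nonstationary phase. Thus $\Phi(L)=U_0(L)u+O(\omega^2L^3)$.

Between collisions, take for $\Phi$ the sum in Eq. (S5). Then $j=0$, and $m$ and $\dot m$ are $O(\omega^\infty)$.

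In the window $t=t_n+s$, $|s|\le L$, add to the waves already present the function

$$\xi_n=\int\hat y_n(E)\,f(k)\,\frac{e^{ikr-iEs}}r\,dE.$$

Because $1+ikf=-f/a$, the sum $y_n+\xi_n$ obeys the boundary condition exactly. The earlier scattered waves have size $O(\omega^{1/2})$, so their values at the origin are $O(\omega)$. Thus $m,\dot m=O(\omega)$, while $\|j\|=\|V\xi_n\|=O(\omega^{5/2}L^2)$.

At $s=-L$, $\xi_n$ is $O(\omega^\infty)$ by nonstationary phase. At $s=L$, for the same reason, we may replace $e^{ikr}$ by $2i\sin kr$. This gives a free wave with Fourier amplitude $4\pi^2if\hat y_n=\hat u_n$, which equals $U_0(L)u_n$ up to $O(\omega^2L^3)$.

Each of the finitely many windows contributes $O(\omega L)$ to the bound (S6). This proves Eq. (S5).

*Passage to the ground state.* Choose a smooth, compactly supported $\chi(E)$. It should equal 1 on the spectrum of $H_{\rm fs}$ below $Z_0^2/8$ and vanish above $Z_0^2/4$.

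The ground state is a Green's function of the tweezer. It has the form $\varphi_1/r+\varphi_2$ with smooth, rapidly decaying $\varphi_1$ and $\varphi_2$. Equation (1) then gives $|\partial^\gamma A|\le C_\gamma k^{-2-|\gamma|}$ at large $k$.

Split $(1-\chi)A$ into smooth dyadic pieces at momenta $K\propto2^j$. A dilation by $K$ maps each piece to the case treated above, with $\omega\to\omega/K^2$, $a\to Ka$, the same $\tau$, and an overall factor $K^{-1/2}$. The errors $K^{-1/2}(\omega/K^2)^{1-\beta}$ are summable. Hence Eq. (S5) holds for the initial state $[1-\chi(H_{\rm fs})]\varphi$.

For the remaining part, let $\psi=e^{-iH_{\rm fs}t}\varphi$. Integration by parts gives

$$\frac d{dt}\|r^2\psi\|\le C\|r\nabla\psi\|,\qquad\|r\nabla\psi\|^2\le2\|r^2\psi\|\,\|H_{\rm fs}\varphi\|+3.$$

It follows that $\|r^2\psi\|\le C(1+t^2)$. Duhamel's formula and the Fourier representation of $\chi$ now give $\chi(H_{\rm fs})\varphi=\chi(H)\varphi+O(\omega^2)$.

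The state $\chi(H)\varphi$ involves $O(\omega^{-3})$ eigenfunctions with energies below $Z_0^2/4$. In the region $|\omega z|>Z_0$ we have $V>Z_0^2/2$, so all of them are exponentially small there by Agmon's estimate [11]. This part does not contribute at the stated accuracy.

*The density.* Since $u_n$ is spherically symmetric, the transverse factor of $U_0(t-t_n)$ acts on it as $(-1)^n$ times the transverse factor of $U_0(t)$. This common unitary drops out on integrating over $x$ and $y$. Along $z$, Mehler's formula maps $u$ to

$$\Big(\frac\omega{2\pi i\sin\tau}\Big)^{1/2}e^{\frac i2\omega z^2\cot\tau}A\Big(\mathbf q,\frac{\omega z}{\sin\tau}\Big)+O(\omega),$$

written in the transverse momentum $\mathbf q$. The same formula applies to $u_n$ with $\tau-\tau_n$ in place of $\tau$.

For $|\omega z|>Z_0$ all momenta that occur exceed $Z_0$, so the cutoff $1-\chi$ equals 1. We now square the sum. The terms quadratic in the $u_n$ have total weight $O(\omega)$, and the other terms are Eqs. (2) and (3). ∎

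## Stationary density in commensurate traps

We prove Result 2. Write $\omega_i=l_i\Omega$, where the integers $l_i$ have no common divisor. The even levels form degenerate shells $S_j=\{\mathbf l\cdot\alpha=j\}$, with energies $E_j$ spaced by $2\Omega$. Put $w_j=w(S_j)$. The space $\mathcal B$ has the orthonormal basis

$$b_j=w_j^{-1/2}\sum_{\alpha\in S_j}v_\alpha|\alpha\rangle.$$

Each shell is cut from a translate of the same planar lattice. The bound $(1+\alpha_i)^{-1/2}$ shows that $w_j\le C\Omega(1+E_j)^{1/2}$. It also shows that the levels with some $\alpha_i<\epsilon j$ carry a fraction $O(\sqrt\epsilon)$ of $w_j$. A Riemann sum using Eq. (S1) then gives

$$\frac1{2\Omega}\sum_{\alpha\in S_j}w_\alpha G(\mathbf e_\alpha)\to\frac k{2\pi^2}\langle G\rangle_k.\tag{S7}$$

Here $G$ is continuous, $\langle G\rangle_k$ is its average over the momentum sphere of radius $k$, and the convergence is uniform for $E_j=k^2/2$ in compact subsets of $(0,\infty)$.

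Split $\varphi=\varphi_s+\varphi_\perp$ into its $s$-wave part and the rest. The Fourier transform of $\varphi_\perp$ is $A-A_s$. By (F2), $\varphi_s$ is asymptotically in $\mathcal B$. By (F1), $\varphi_\perp$ can be approximated using functions $G$ that vanish near 0 and have $\langle G\rangle_k=0$. By Eq. (S7), it is therefore asymptotically orthogonal to $\mathcal B$.

The components of $\varphi$ in $\mathcal B$ and in its complement have disjoint spectra. They do not interfere in the infinite-time average.

The second component evolves with $U_0$. In the Heisenberg picture $Z$ becomes $\omega z\cos\tau+p_z\sin\tau$, which tends to $p_z\sin\tau$. Averaging over $\tau$ gives the term $|A-A_s|^2$ in Eq. (4).

The first component gives a mixture of the states $|\lambda\rangle$. Its weights converge to the spectral measure of $\varphi_s$ under $H_{\rm fs}$, which has no atom at zero energy. The molecular eigenstate, if present, converges to the free molecule and gives $P_b\delta(Z)$.

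It remains to find the distribution of $Z$ in $|\lambda\rangle$ as $\lambda\to k^2/2>0$. Write $\lambda=E_j+2\Omega\theta$ with $0<\theta<1$, and pass to a subsequence along which $\theta$ converges. The coefficient of $b_{j+m}$ is proportional to $\sqrt{w_{j+m}}/(m-\theta)$. By Eq. (S7) and the bound on $w_j$, the normalized coefficients converge in $\ell^2$ to

$$c_m=\frac{\sin\pi\theta}{\pi(m-\theta)},$$

which is understood by continuity at $\theta=0,1$.

First keep finitely many $m$. By the ladder-operator algebra, the matrix element of $Z^{2\nu}$ between $\alpha_z$ and $\alpha_z+q$ tends to

$$\frac1\pi\int_0^\pi(k_z\sin x)^{2\nu}e^{2iqx}\,dx.$$

This step changes $j$ by $l_zq$. Together with Eq. (S7), it determines all limiting moments. The variable $|Z|$ is distributed as $|k_z\sin(l_zx)|$, where $\mathbf k$ is uniform on the sphere and $x\in(0,\pi)$ has density $\pi^{-1}\big|\sum_mc_me^{2imx}\big|^2$.

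The truncation can be removed by $\ell^2$ continuity. The full series is

$$\sum_mc_me^{2imx}=-e^{i\theta(2x-\pi)},$$

which has modulus one. So $x$ is uniform, whatever the value of $\theta$. This gives the term $|A_s|^2$ in Eq. (4). ∎

## Occupations of neighboring levels

We prove Eq. (5) for every state $JF$ with $|F|\le\Lambda$. No limit is taken in this section. The identity we use is a Loewner-type commutator formula for rank-one perturbations [12].

Let $F_t(\lambda)=F(\lambda)e^{-i\lambda t}$ and $X=\sum_\lambda F_t(\lambda)|\lambda\rangle\langle\lambda|$, so that $\|X\|\le\Lambda$. By Eq. (S3), the level amplitudes at time $t$ and the matrix elements of $X$ are

$$c_\alpha=v_\alpha\sum_\lambda\frac{F_t(\lambda)p_\lambda}{E_\alpha-\lambda},\qquad X_{\alpha\alpha'}=v_\alpha v_{\alpha'}\sum_\lambda\frac{F_t(\lambda)p_\lambda}{(E_\alpha-\lambda)(E_{\alpha'}-\lambda)}.\tag{S8}$$

Partial fractions give

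$$c_\alpha v_{\alpha'}-v_\alpha c_{\alpha'}=(E_{\alpha'}-E_\alpha)X_{\alpha\alpha'}.$$

Multiply by $v_{\alpha'}$ and sum over $\alpha'\in I'$. With $E_c$ the center of the energy window,

$$w(I')c_\alpha-v_\alpha\sum_{I'}v_{\alpha'}c_{\alpha'}=\sum_{I'}X_{\alpha\alpha'}(E_{\alpha'}-E_c)v_{\alpha'}-(E_\alpha-E_c)\sum_{I'}X_{\alpha\alpha'}v_{\alpha'}.$$

As a vector indexed by $\alpha\in I$, each term on the right has norm at most $\frac12\Lambda\ell\sqrt{w(I')}$. By the Cauchy–Schwarz inequality, $\big|\sum_{I'}v_{\alpha'}c_{\alpha'}\big|\le\sqrt{w(I')Q(I')}$. The triangle inequality now gives Eq. (5). By Minkowski's inequality, it also holds for time-averaged occupations. ∎

## Distance from thermal distributions

We prove Result 3, treating the general trap ($d=3$) and the axial statement ($d=2$) together. For $d=2$ the levels are the $z$-even states with $L_z=0$, and $\mathbf e=(e_\perp,e_z)$. Equation (S1) then holds with $\mathcal V=4\omega_\perp\omega_z$ and $W=(2\pi^2\sqrt{2e_z})^{-1}$, and the proof of Eq. (5) is unchanged.

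*Part (a).* Let $\varphi$ be any normalized spherically symmetric state with $\Lambda<\infty$. Suppose the claim fails. Then there is a sequence of traps with $\omega\to0$, and of times or time averages, along which the distance to the thermal class tends to zero. By Eq. (S4) we may replace $\varphi$ by $JF_\omega$.

The distributions are tight. Indeed, for a fixed $F$ the sum $\sum_\lambda|F|p_\lambda$ is bounded by (F2). Equation (S8) then gives $|c_\alpha|\le C|\langle\alpha|g_{\zeta_0}\rangle|$ at large $E_\alpha$, uniformly in $t$. Such states approximate $\varphi$ arbitrarily well.

A subsequence therefore converges to a thermal probability distribution $P$. Let $\nu$ be its distribution of total energy. Apply Eq. (5) to $I=\{E_\alpha<\delta\}$ and $I'=\{E_\alpha<\ell\}$ with $\delta<\ell$. By (F1),

$$\nu(\{0\})^{1/2}\le(\delta/\ell)^{3/4}+C\Lambda\ell^{1/4}.$$

Hence $\nu(\{0\})=0$. We can thus choose $E_*>0$ and an interval $\mathcal E\subset[0.99E_*,1.01E_*]$ with $\nu(\mathcal E)>0$ and no atoms at its ends.

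We next find a shift of the quantum numbers that almost conserves energy. Dirichlet's theorem [13] states that, for real $\theta_1,\dots,\theta_{d-1}$ and an integer $N_0\ge1$, there are integers $h_1,\dots,h_d$ with

$$0<\max_{i<d}|h_i|\le N_0,\qquad\Big|\sum_{i<d}\theta_ih_i+h_d\Big|\le N_0^{1-d}.$$

Apply it to the frequency ratios, with $N_0$ a small multiple of $E_*/\omega$. The shift $\alpha\to\alpha+\mathbf h$ then moves $\mathbf e$ by $D_i=2\omega_ih_i$, where

$$0<\max_i|D_i|\le E_*/100,\qquad|\Delta|\le Y\mathcal V,\qquad\Delta=\sum_iD_i.$$

The constant $Y$ is independent of $\omega$.

Pass to a subsequence along which $\mathbf D$ converges. For $d=3$, name the axes so that $|D_z|$ is largest. For $d=2$, the two moduli are asymptotically equal. Choose the sign of $\mathbf h$ so that $D_z>0$. There are two cases.

(i) If $\mathbf D$ has a nonzero limit, put $N=1$.

(ii) If $\mathbf D\to0$, fix $0<b\le E_*/100$ and choose integers $N$ with $ND_z\to b$.

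In both cases we may assume $N\mathbf D\to\mathbf b$, with $b_z=b=\max|b_i|>0$. Since $N|\Delta|=O(\omega^{d-1})$, the vector $\mathbf b$ is parallel to the energy shells.

For small $\delta>0$ consider the slab

$$B=\Big\{\sum_ie_i\in\mathcal E,\quad\delta\le e_z\le2\delta,\quad|e_x-e_y|\le E_*/10\Big\},$$

where the last condition is dropped for $d=2$. Because $P$ is thermal,

$$P(B+x\mathbf b)=P(B)\ge c_1|B|\qquad(0\le x\le2).$$

Here $|B|$ is the volume of $B$, and $c_1>0$ is independent of $\delta$ and $b$. The boundaries of these sets have zero $P$-measure. Along each segment $\mathbf e+x\mathbf b$ with $\mathbf e\in B$, the product $W\sqrt{e_z}$ is bounded below and varies by a factor less than 1.1.

For every level $\alpha$ in $B$, apply Eq. (5) to

$$I'_\alpha=\{\alpha+m\mathbf h:0\le m<N\},\qquad I_\alpha=I'_\alpha+N\mathbf h,\qquad\ell=2N|\Delta|.$$

Let $r$ be the upper limit of $\max_\alpha w(I_\alpha)/w(I'_\alpha)$. Let $\overline W$ be the lower limit of $\min_\alpha w(I'_\alpha)/(N\mathcal V)$. The slab contains $[1+o(1)]\,|B|/\mathcal V$ levels. Moreover, both $N^{-1}\sum_\alpha Q(I_\alpha)$ and $N^{-1}\sum_\alpha Q(I'_\alpha)$ tend to $P(B)$.

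Summing Eq. (5) in quadrature over $\alpha$ and dividing by $\sqrt N$ gives, in the limit,

$$(1-\sqrt r\,)\sqrt{P(B)}\le2\Lambda Y\sqrt{|B|/\overline W}.$$

Whenever $r<1$, it follows that

$$(1-\sqrt r\,)\sqrt{c_1}\le\frac{2\Lambda Y}{\sqrt{\overline W}}.\tag{S9}$$

In case (i), $r\le1.1\sqrt{2\delta/b}$ and $\overline W\ge c_2\delta^{-1/2}$. Letting $\delta\to0$ contradicts Eq. (S9).

In case (ii), the sums over $m$ become integrals. As $\delta\to0$, the means of $e_z^{-1/2}$ over $I'_\alpha$ and $I_\alpha$ tend to $2/\sqrt b$ and $2(\sqrt2-1)/\sqrt b$, respectively. For small $\delta$ we therefore have $r<1/2$ and $\overline W\ge c_2b^{-1/2}$, with $c_2$ independent of $b$. Taking $b$ small contradicts Eq. (S9). This proves part (a).

*Part (b).* Let $a=\infty$. We first show that $H$ and $H_0$ define the same energy filter on average. For a smooth $\chi$ with compact support in $(0,\infty)$, we claim that

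$$\overline{\|[\chi(H)-\chi(H_0)]\psi(t)\|^2}\to0,\tag{S10}$$

uniformly in the position of the averaging interval.

Approximate $\chi$ uniformly by polynomials in $(E-\zeta_0)^{-1}$. By Eq. (S2), $\chi(H)-\chi(H_0)$ then converges in norm to a compact operator. It thus suffices to bound the average of $|\langle u|\psi(t)\rangle|^2$ for a fixed vector $u$.

On any interval of length $T$, this average is at most the Hilbert–Schmidt norm of $T^{-1}\int_0^Te^{iHs}|u\rangle\langle u|e^{-iHs}ds$. The square of that norm is

$$T^{-2}\int_0^T\!\!\int_0^T\big|\langle u|e^{iH(s-s')}|u\rangle\big|^2\,ds\,ds'.$$

Let $\omega\to0$ and then $T\to\infty$. The expression vanishes, because $H_{\rm fs}$ has purely continuous spectrum at unitarity. This is the usual RAGE argument [14]. Dividing the averaging interval into pieces of length $T$ proves Eq. (S10).

Now suppose that the distance of $P$ from the thermal class tends to zero along some sequence. Multiplying by $\chi(E/R)^2$ and normalizing preserves the thermal class. By Eq. (S10), for every fixed $R>0$ the distance therefore also tends to zero for the normalized initial state proportional to $\chi(H_{\rm fs}/R)\varphi$.

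At unitarity, Eq. (1) gives

$$A(\mathbf k)=\frac ik\int\frac\varphi r\,d^3r+O(1)\qquad(k\to0),$$

and the integral is nonzero because $\varphi>0$. Rescale energies by $R$. This leaves $a=\infty$ and the frequency ratios unchanged. As $R\to0$, the rescaled filtered state converges in norm to a spherically symmetric state $\varphi_*$, with amplitude proportional to $\chi(k^2/2)/k$ and with $\Lambda<\infty$.

Part (a) gives a distance of at least some $c_*>0$ for $\varphi_*$. Choose $R$ so that the rescaled state is within $c_*/4$ of $\varphi_*$ in norm. Its distribution is then within $c_*/2$ of that of $\varphi_*$ at all times. Its distance from the thermal class is thus at least $c_*/2$, which is a contradiction. ∎
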